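\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\Md}{\mathfrak{M}^{\infty,\dec}}
\newcommand{\Mc}{\mathfrak{M}^{\infty,\cb}}
\newcommand{\BL}{\mathcal{B}(\LL^2(G))}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\otvn}{\mathbin{\overline{\otimes}}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\co}{\colon}
\newcommand{\df}{\overset{\mathrm{def}}{=}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

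\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Decomposable Fourier Multipliers, Inner Amenability and Injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle both parts of a conjecture of Arhancet and Kriegler on the algebra $\Md(G)$ of decomposable Fourier multipliers on the von Neumann algebra $\VN(G)$ of a locally compact group $G$. The first part is true: $\Md(G)$ equals the Fourier--Stieltjes algebra $\B(G)$ if and only if $G$ is inner amenable, and the equality is then isometric. No countability or unimodularity assumption is needed. The second part is false: we construct a second-countable unimodular totally disconnected group $G$ such that $\VN(G)$ is not injective, although every completely bounded Fourier multiplier is decomposable with the same norm. The construction combines Bernoulli percolation with Dehn fillings of hyperbolic groups. Finally, we show that the second part does hold for groups which are inner amenable or have the approximation property.
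\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $G$ be a locally compact group, with left regular representation $\lambda$ and group von Neumann algebra $\VN(G)$. A Fourier multiplier is a weak* continuous operator $M_\varphi$ on $\VN(G)$ such that $M_\varphi(\lambda_s)=\varphi(s)\lambda_s$ for all $s\in G$. Its symbol $\varphi$ is continuous, and we identify $M_\varphi$ with $\varphi$. The completely bounded multipliers form a Banach algebra $\Mc(G)$. Those which are decomposable in the sense of Haagerup \cite{Haa85}, that is, linear combinations of completely positive maps on $\VN(G)$, form a Banach algebra $\Md(G)$. Requiring these completely positive maps to be multipliers themselves gives the Fourier--Stieltjes algebra $\B(G)$. Arhancet and Kriegler \cite{ArK22} showed that the inclusions
\begin{equation}\label{inclusions}
\B(G)\subset\Md(G)\subset\Mc(G)
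\end{equation}
are contractive.

The two ends of \eqref{inclusions} coincide exactly when $G$ is amenable. This is due to Bo\.zejko \cite{Boz85} for discrete groups. The general case is an unpublished refinement of a theorem of Losert \cite{Los84}, attributed to Ruan in \cite{ArK22}. On the other hand, Lau and Paterson \cite{LaP91} split amenability into two conditions: the injectivity of $\VN(G)$, and the inner amenability of $G$, which means that $\LL^\infty(G)$ has a state invariant under conjugation. It is proposed in \cite[Conjecture 1.4]{ArK22} that each condition governs one of the two inclusions.

\begin{conj}[Arhancet--Kriegler]\label{conj}
For every locally compact group $G$:
\begin{enumerate}
\item the equality $\B(G)=\Md(G)$ is equivalent to the inner amenability of $G$;
\item the equality $\Md(G)=\Mc(G)$ is equivalent to the injectivity of $\VN(G)$.
\end{enumerate}
\end{conj}

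The first main result of \cite{ArK22} is that $\B(G)=\Md(G)$ when $G$ is second-countable, unimodular and inner amenable. For discrete groups, the equality is shown there to be isometric. The proof goes through property $(\kappa_\infty)$, which asks for a bounded projection onto $\Mc(G)$, preserving complete positivity, from the space $\CB_{\mathrm{w}^*}(\VN(G))$ of weak* continuous completely bounded maps. The infimum of the norms of such projections is denoted by $\kappa_\infty(G)$. As far as we know, the converse was only known when $\VN(G)$ is injective, where it reduces to the characterization of amenability just recalled. Our first theorem proves the first part of the conjecture in full.

\begin{thm}\label{thm-A}
Let $G$ be an arbitrary locally compact group. The following are equivalent.
\begin{enumerate}
\item $G$ is inner amenable.
\item $\B(G)=\Md(G)$ isometrically.
\item $\B(G)=\Md(G)$ as sets.
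\item The Fourier algebra $\A(G)$ is closed in $\Md(G)$.
\item $\kappa_\infty(G)=1$.
\item $G$ has property $(\kappa_\infty)$.
\end{enumerate}
\end{thm}

We turn to the second part. Injectivity implies $\Md(G)=\Mc(G)$ by \cite{Haa85}. The converse is proved in \cite[Theorem 1.6]{ArK22} for discrete groups and for second-countable unimodular inner amenable groups. It is also suggested by Haagerup's theorem that a von Neumann algebra is injective as soon as \emph{all} completely bounded maps on it are decomposable. Our second theorem shows that it nevertheless fails.

\begin{thm}\label{thm-B}
There exists a second-countable unimodular totally disconnected locally compact group $G$ such that $\Md(G)=\Mc(G)$ isometrically and $\VN(G)$ is not injective.
\end{thm}

The example rests on a phenomenon peculiar to non-exact groups. For an exact discrete group $\Gamma$, an equivariant unital positive map $\ell^\infty(\Gamma)\to\LL^\infty(X)$ forces the action on $X$ to be amenable; see \cite{BEW19} for this circle of ideas. In the other direction, Jard\'on-S\'anchez, Mellick, Poulin and Wr\'obel \cite{JMPW25} proved that every countable non-exact group carries a non-amenable invariant random equivalence relation which is a limit of finite ones. To obtain a group von Neumann algebra, we need this kind of behaviour from one specific relation, the cluster relation of Bernoulli percolation. We build a group for this purpose, following the scheme of Gromov's construction \cite{Gro03}.

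Finally, the second part of the conjecture remains true for two large classes of groups. The second class contains all weakly amenable groups.

\begin{thm}\label{thm-C}
Let $G$ be a locally compact group which is inner amenable or has the approximation property of Haagerup and Kraus. Then $\Md(G)=\Mc(G)$ if and only if $\VN(G)$ is injective.
\end{thm}

\subsection{Structure of the paper}

Section \ref{sec-2} contains background and the consequences of inner amenability. In Section \ref{sec-3} we prove the converse and obtain Theorem \ref{thm-A}. Section \ref{sec-4}, which depends only on Section \ref{sec-prelim}, is devoted to Theorem \ref{thm-B}. In Section \ref{sec-5} we derive two characterizations of amenability and prove Theorem \ref{thm-C}.

\section{Decomposable multipliers on inner amenable groups}\label{sec-2}

\subsection{Preliminaries}\label{sec-prelim}

\paragraph{Decomposable maps}
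A map $T\co A\to B$ between $\C^*$-algebras is decomposable if $T=v_{12}$ for some completely positive map $v=[v_{ij}]\co A\to\M_2(B)$. The norm $\norm{T}_\dec$ is the infimum of $\max\{\norm{v_{11}},\norm{v_{22}}\}$ over all such $v$. By \cite{Haa85}, this norm is complete and submultiplicative, and $\norm{T}_\cb\le\norm{T}_\dec$, with equality if $T$ is completely positive or if $B$ is injective. If $\norm{T_i}_\dec\le1$ and $a_i,b_i\in B$, then
\begin{equation}\label{row-col}
\Big\Vert\sum_{i=1}^n a_iT_i(\cdot)b_i\Big\Vert_\dec
\le\Big\Vert\sum_{i=1}^n a_ia_i^*\Big\Vert^{\frac12}\Big\Vert\sum_{i=1}^n b_i^*b_i\Big\Vert^{\frac12}.
\end{equation}
To see this, conjugate a completely positive map with corner $T_i$ by $\mathrm{diag}(ta_i,t^{-1}b_i^*)$, sum over $i$ and optimize in $t>0$.

\paragraph{Fourier algebras and multipliers}
The predual $\A(G)$ of $\VN(G)$ is a closed ideal of $\B(G)$, on which translations act continuously. We write $G_d$ for $G$ with the discrete topology. We use two results of Eymard \cite[(2.24) and (4.11)]{Eym64}. First, a continuous function in $\B(G_d)$ belongs to $\B(G)$, with the same norm. Second, points are sets of synthesis: if $u\in\A(G)$ and $u(e)=0$, then $u$ is a limit in $\A(G)$ of functions vanishing near $e$.

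By \cite{BoF84,Jol92}, if $\norm{M_\varphi}_\cb\le1$, there are maps $\zeta_1,\zeta_2$ from $G$ into the unit ball of a Hilbert space such that
\begin{equation}\label{HS}
\varphi(a^{-1}b)=\langle\zeta_2(b),\zeta_1(a)\rangle,\qquad a,b\in G.
\end{equation}

\paragraph{The fundamental unitary}
Let $\rho$ be the right regular representation, and let $W\in\LL^\infty(G)\otvn\VN(G)$ be the unitary given by the function $a\mapsto\lambda_a$. For $f\in\LL^\infty(G)$ and $r,s\in G$ we have
\begin{equation}\label{W}
W(f\lambda_s\ot1)W^*=f\lambda_s\ot\lambda_s,\qquad W^*(\rho_r\ot1)=(\rho_r\ot\lambda_r)W^*.
\end{equation}

\paragraph{Inner amenability}
Put $\alpha_s(x)\df\lambda_sx\lambda_s^*$ for $x\in\BL$. By a theorem of Crann and Tanko \cite[Proposition 3.2]{CrT17}, a locally compact group $G$ is inner amenable if and only if $\VN(G)$ has an $\alpha$-invariant state. In particular, discrete groups are inner amenable.

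\subsection{Consequences of an invariant state}

In this section $G$ is inner amenable and $m$ is an $\alpha$-invariant state on $\VN(G)$.

\begin{prop}\label{prop-isom}
We have $\B(G)=\Md(G)$ isometrically.
\end{prop}

\begin{proof}
Let $v\co\VN(G)\to\M_2(\VN(G))$ be completely positive with $v_{12}=M_\varphi$. Put $\psi_{ij}(s)\df m(v_{ij}(\lambda_s)\lambda_s^*)$, so that $\psi_{12}=\varphi$. The invariance of $m$ gives
\[
\psi_{ij}(a^{-1}b)=m\big(\lambda_a\,v_{ij}(\lambda_a^*\lambda_b)\,\lambda_b^*\big),
\]
which is a positive definite kernel in the variables $(i,a)$ and $(j,b)$. By the GNS construction, $\psi_{ij}=\langle\pi(\cdot)\xi_j,\xi_i\rangle$ for some unitary representation $\pi$ of $G_d$, with $\norm{\xi_i}^2=m(v_{ii}(1))\le\norm{v_{ii}}$. Since $\varphi$ is continuous, it belongs to $\B(G)$, and $\norm{\varphi}_{\B(G)}\le\max_i\norm{v_{ii}}$. Hence $\norm{\varphi}_{\B(G)}\le\norm{M_\varphi}_\dec$. The reverse inequality is contained in \eqref{inclusions}.
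\end{proof}

The averaging in the next proof is close to the one by which Crann and Tanko obtain the relative flatness of $\A(G)$ in \cite[Theorem 3.4]{CrT17}.

\begin{prop}\label{prop-kappa}
We have $\kappa_\infty(G)=1$.
\end{prop}

\begin{proof}
Define $\Id\ot m\co\BL\otvn\VN(G)\to\BL$ by $\omega((\Id\ot m)(X))=m((\omega\ot\Id)(X))$ for all normal functionals $\omega$. This map is unital, completely positive and $\BL$-bimodular. It is unchanged if $X$ is conjugated by $1\ot\lambda_r$. For $T\in\CB_{\mathrm{w}^*}(\VN(G))$, put
\[
R_T(x)\df(\Id\ot m)\Big(W^*\,(\Id\ot T)\big(W(x\ot1)W^*\big)\,W\Big),\qquad x\in\BL.
\]
Then $\norm{R_T}_\cb\le\norm{T}_\cb$, and $R_T$ is completely positive whenever $T$ is. Moreover $R_T$ is $\LL^\infty(G)$-bimodular and, by \eqref{W}, commutes with conjugation by each $\rho_r$.

Let $R_T'$ be the weak* continuous extension of the restriction of $R_T$ to the compact operators. It inherits all these properties. Consequently $\lambda_s^*R_T'(\lambda_s)$ commutes with $\LL^\infty(G)$ and with $\rho(G)$, and is therefore a scalar. So $R'_T$ restricts to a Fourier multiplier $P(T)$ on $\VN(G)$. The map $P$ is linear and contractive, and it preserves complete positivity.

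Suppose that $T=M_\varphi$. For $x=f\lambda_s$, the argument of $\Id\ot m$ above equals $\varphi(s)f\lambda_s\ot1$ by \eqref{W}. By weak* density, this argument lies in $\BL\ot1$ for every $x$. Thus $R_T$ is already weak* continuous, and $P(T)=T$.
\end{proof}

\section{From decomposable multipliers to inner amenability}\label{sec-3}

\subsection{Overview of the method}

We fix a von Neumann algebra $\mathcal{N}$ with $\VN(G)\subset\mathcal{N}\subset\BL$. The main case is $\mathcal{N}=\VN(G)$. The goal of this section is the following statement.

\begin{prop}\label{prop-converse}
Let $G$ be a non-discrete locally compact group. Suppose that there is a constant $C$ such that
\[
\norm{\varphi}_{\A(G)}\le C\norm{M_\varphi}_{\dec,\VN(G)\to\mathcal{N}},\qquad\varphi\in\A(G).
\]
Then $\mathcal{N}$ has an $\alpha$-invariant state.
\end{prop}

For a neighbourhood $U$ of $e$, let $\mathcal{P}_U$ be the non-empty set of positive definite functions $\varphi\in\A(G)$ supported in $U$ with $\varphi(e)=1$. We test the hypothesis on sums of $n$ translates of elements of $\mathcal{P}_U$. If the supports shrink quickly, such a sum has norm of order $n$ in $\A(G)$. If there is no invariant state, the multiplier splits into a row part and a column part, both of decomposable norm much smaller than $n$. This splitting is an operator version of the decomposition of Littlewood functions used by Bo\.zejko \cite{Boz85}.

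Let $\mathcal{A}$ be the unital $\C^*$-algebra of all $x\in\mathcal{N}$ such that $s\mapsto\alpha_s(x)$ is norm continuous. For $f\in\LL^1(G)$ and $x\in\mathcal{N}$, the weak* integral $f\cdot x\df\int_Gf(t)\alpha_t(x)\dd t$ belongs to $\mathcal{A}$.

\subsection{Step 1: partitions of the unit}

\begin{lemma}\label{lem-partition}
Suppose that $\mathcal{N}$ has no $\alpha$-invariant state, and let $\epsi>0$. There exist $n\ge1$, $s_1,\dots,s_n\in G$ and $x_1,\dots,x_n\in\mathcal{A}$ with $0\le x_i\le1$ such that
\[
\sum_{i=1}^n\big(x_i+\alpha_{s_i}(1-x_i)\big)\le\epsi n.
\]
\end{lemma}

\begin{proof}
We first recall the classical reason why $\mathcal{A}$ has no invariant state either. Let $m$ be one. Then $m(f\cdot y)=m(y)$ for every $y\in\mathcal{A}$ and every probability density $f$. If $(e_j)$ is an approximate unit of $\LL^1(G)$ made of probability densities and $x\in\mathcal{N}$, then
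\[
m(f\cdot x)=\lim_j m(f\cdot(e_j\cdot x))=\lim_jm(e_j\cdot x)
\]
does not depend on $f$. Since $f\cdot\alpha_s(x)=(f*\delta_s)\cdot x$, the state $x\mapsto m(f\cdot x)$ on $\mathcal{N}$ is invariant, a contradiction.

Represent $\mathcal{A}^{**}$ in standard form \cite{Haa75}. Each state $\omega$ of $\mathcal{A}$ is given by a unique unit vector $\xi_\omega$ of the positive cone, and $\norm{\xi_\omega-\xi_{\omega'}}^2\le\norm{\omega-\omega'}$. The action is implemented by a unitary representation $\pi$ of $G_d$ such that $\xi_{\omega\circ\alpha_s}=\pi(s)^*\xi_\omega$. Almost invariant vectors for $\pi$ would yield an invariant state on $\mathcal{A}$ in the limit. So there is a finite set $F\ni e$ with $\Vert\sum_{s\in F}\pi(s)\Vert<|F|$. Expanding a high power of this sum, we find $s_1,\dots,s_n$ with $\Vert\sum_i\pi(s_i)\Vert<\epsi n$.

For every state $\omega$ of $\mathcal{A}$ and every $s\in G$, we have
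\[
\inf_{0\le x\le1}\omega\big(x+\alpha_s(1-x)\big)=1-\tfrac12\norm{\omega-\omega\circ\alpha_s}\le\langle\pi(s)\xi_\omega,\xi_\omega\rangle.
\]
The state space is weak* compact and convex, so the minimax theorem gives
\[
\inf_{0\le x_i\le 1}\Big\Vert\sum_i\big(x_i+\alpha_{s_i}(1-x_i)\big)\Big\Vert
=\max_\omega\sum_i\inf_{0\le x\le 1}\omega\big(x+\alpha_{s_i}(1-x)\big)
\le\Big\Vert\sum_i\pi(s_i)\Big\Vert<\epsi n.\qedhere
\]
\end{proof}

\subsection{Step 2: positive definite functions with small support}

\begin{lemma}\label{lem-commutator}
Let $x\in\mathcal{A}$ and $\epsi>0$. There is a neighbourhood $U$ of $e$ such that, for every $\varphi\in\mathcal{P}_U$, the map
\[
D_{x,\varphi}\co\VN(G)\to\mathcal{N},\qquad y\mapsto M_\varphi(y)x-xM_\varphi(y)
\]
satisfies $\norm{D_{x,\varphi}}_\dec\le\epsi$.
\end{lemma}

\begin{proof}
We first claim that if $g\in\B(G)$ and $g(e)=0$, then
\begin{equation}\label{synthesis}
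\sup_{\varphi\in\mathcal{P}_U}\norm{\varphi g}_{\B(G)}\longrightarrow0\quad\text{as $U$ shrinks to $\{e\}$.}
\end{equation}
Indeed, let $u\in\A(G)$ be equal to $1$ near $e$. By synthesis, $ug$ is arbitrarily close to a function $h$ vanishing near $e$. For small $U$ we have $\varphi g=\varphi(ug-h)$, and $\norm{\varphi}_{\B(G)}=1$. This proves \eqref{synthesis}. The supremum is $1$-Lipschitz in $g$, so the convergence is uniform on norm compact sets of such functions $g$.

Since $\norm{D_{x,\varphi}}_\dec\le2\norm{x}$, we may assume by density that $x=f\cdot x_0$ with $x_0\in\mathcal{A}$ and $f\in\A(G)\cap\C_c(G)$. Put $g_t(s)\df f(s^{-1}t)-f(t)$. The map $t\mapsto g_t$ is continuous from $G$ to $\B(G)$, and $g_t(e)=0$. Fix a compact neighbourhood $U_0$ of $e$ and let $K\df U_0\operatorname{supp}f$. If $\varphi\in\mathcal{P}_{U_0}$, then $\varphi g_t=0$ for $t\notin K$, and
\[
D_{x,\varphi}(\lambda_s)=\varphi(s)(\alpha_s(x)-x)\lambda_s=\int_K\varphi(s)g_t(s)\,\alpha_t(x_0)\lambda_s\dd t.
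\]
The map $t\mapsto\alpha_t(x_0)M_{\varphi g_t}(\cdot)$ is continuous for the decomposable norm by \eqref{inclusions}. Its Bochner integral over $K$ is weak* continuous and agrees with $D_{x,\varphi}$ on each $\lambda_s$, hence everywhere. Therefore
\[
\norm{D_{x,\varphi}}_\dec\le\norm{x_0}\int_K\norm{\varphi g_t}_{\B(G)}\dd t,
\]
and we conclude with \eqref{synthesis}.
\end{proof}

\begin{lemma}\label{lem-l1}
Suppose that $G$ is not discrete. Let $s_1,\dots,s_n\in G$ and let $U$ be a neighbourhood of $e$. There exist $\varphi_1,\dots,\varphi_n\in\mathcal{P}_U$ such that
\[
\Big\Vert\sum_{i=1}^n\varphi_i(s_i^{-1}\,\cdot)\Big\Vert_{\A(G)}\ge\frac n2.
\]
\end{lemma}

\begin{proof}
Choose a net $(\psi_j)$ in $\mathcal{P}_U$ whose supports shrink to $\{e\}$ and which converges weak* to a state $\omega$ of $\VN(G)$. Since $\{e\}$ is a null set, $\int_Gf\psi_j\to0$ for all $f\in\LL^1(G)$. So $\omega$ vanishes on $\C^*_\lambda(G)$. The normal part of $\omega$ is positive and dominated by $\omega$, so it vanishes on $\C^*_\lambda(G)$ too, and hence is zero. Thus $\omega$ is singular, and so is $\omega(\lambda_s^*\,\cdot)$ for every $s\in G$.

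The decomposition of $\VN(G)^*$ into normal and singular functionals is an $\ell^1$-sum \cite[Theorem III.2.14]{Tak02}. By weak* lower semicontinuity of the norm, every $u\in\A(G)$ satisfies
\[
\liminf_j\norm{u+\psi_j(s^{-1}\,\cdot)}_{\A(G)}\ge\norm{u+\omega(\lambda_s^*\,\cdot)}=\norm{u}_{\A(G)}+1.
\]
So we can choose $\varphi_1,\dots,\varphi_n$ successively, each increasing the norm of the sum by at least $\frac12$.
\end{proof}

\subsection{Combining Steps 1--2: the characterization of inner amenability}

\begin{proof}[Proof of Proposition \ref{prop-converse}]
Suppose that $\mathcal{N}$ has no invariant state, and let $\epsi>0$. Take $s_i$ and $x_i$ from Lemma \ref{lem-partition}. Take a neighbourhood $U$ which satisfies Lemma \ref{lem-commutator} for all the $x_i$, and then $\varphi_i\in\mathcal{P}_U$ from Lemma \ref{lem-l1}. Put $\varphi\df\sum_i\varphi_i(s_i^{-1}\,\cdot)$ and $T_i(y)\df M_{\varphi_i}(\lambda_{s_i}^*y)$. Then $\norm{T_i}_\dec\le1$ and
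\[
M_\varphi(y)=\sum_i\lambda_{s_i}T_i(y)
=\sum_i\lambda_{s_i}T_i(y)x_i+\sum_i\lambda_{s_i}(1-x_i)T_i(y)-\sum_i\lambda_{s_i}D_{x_i,\varphi_i}(\lambda_{s_i}^*y).
\]
We have $\sum_ix_i^2\le\epsi n$ and $\sum_i\alpha_{s_i}((1-x_i)^2)\le\epsi n$. By \eqref{row-col}, each of the first two sums on the right has decomposable norm at most $\sqrt\epsi\,n$. The third has decomposable norm at most $\epsi n$. Hence
\[
\frac n2\le\norm{\varphi}_{\A(G)}\le C(2\sqrt\epsi+\epsi)n,
\]
which is false for small $\epsi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
The implication 1 $\Rightarrow$ 2 is Proposition \ref{prop-isom}, and 2 $\Rightarrow$ 3 is trivial. The open mapping theorem gives 3 $\Rightarrow$ 4. It also shows that 4 implies the inequality of Proposition \ref{prop-converse} for $\mathcal{N}=\VN(G)$. Since discrete groups are inner amenable, we obtain 4 $\Rightarrow$ 1.

The implication 1 $\Rightarrow$ 5 is Proposition \ref{prop-kappa}, and 5 $\Rightarrow$ 6 is trivial. Finally, 6 $\Rightarrow$ 3 is proved for all locally compact groups in \cite[Section 2.2]{ArK22}: one writes a decomposable multiplier as a combination of normal completely positive maps and applies the projection.
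\end{proof}

\section{A non-injective algebra whose completely bounded multipliers are decomposable}\label{sec-4}

\subsection{Preliminaries}

\paragraph{A Kazhdan group}
Fix an infinite hyperbolic group $\Lambda$ with property (T), for instance a cocompact lattice in $\mathrm{Sp}(2,1)$, and a finite generating set $S_0\ni e$. There is $r<1$ such that $\Vert\sum_{s\in S_0}\pi(s)\Vert\le r|S_0|$ for every unitary representation $\pi$ without non-zero invariant vectors. Choose $k$ with $r^k\le\frac1{16}$, and put
\[
q\df|S_0|^k,\qquad S\df S_0^k\times\{1,2\},\qquad\text{so that }|S|=2q.
\]
Let $\FF$ be the free group on $S$. It maps onto $\Lambda$ by multiplying the $k$ coordinates, and we use the same letter for a word and for its image in a quotient of $\FF$. For \emph{every} infinite quotient $\Gamma$ of $\Lambda$, we have on $\ell^2(\Gamma)$
\begin{equation}\label{gap}
\norm{A_\Gamma}\le\frac14,\qquad\text{where }A_\Gamma\df\frac1q\sum_{s\in S}(\lambda_s+\lambda_s^*).
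\end{equation}
This use of property (T) is taken from \cite{Gro03}. We write $|w|$ and $|w|_\Gamma$ for the word lengths in $\FF$ and in $\Gamma$.

\paragraph{Percolation}
Let $\Gamma$ be an infinite quotient of $\Lambda$. Its Cayley graph has edge set $\Gamma\times S$, the edge $(x,s)$ joining $x$ to $xs$. Loops and multiple edges are allowed. A \emph{trail} is a path which uses no edge twice. Let $\mu_\Gamma$ be the product measure on $\{0,1\}^{\Gamma\times S}$ for which each edge is \emph{open} (has value $1$) with probability $1/q$. The components of the open subgraph are the \emph{clusters}. Groups act on configurations and on functions by left translation.

The expected number of open trails of length $\ell$ from $e$ to a given vertex $x$ is at most
\begin{equation}\label{trails}
\langle A_\Gamma^\ell\delta_e,\delta_x\rangle\le4^{-\ell}.
\end{equation}
Estimates of this type are standard in percolation on non-amenable groups; see for example \cite{PaS00}.

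Let $\mathcal{X}\df\{0,1\}^{\FF\times S}$. By pulling back configurations, we regard each $\mu_\Gamma$ as an $\FF$-invariant measure on the compact space $\mathcal{X}$. Let $O_s\subset\mathcal{X}$ be the clopen set where $(e,s)$ is open. The \emph{cluster relation} is the equivalence relation generated by $\omega\sim s^{-1}\omega$ for $s\in S$ and $\omega\in O_s$.

\begin{lemma}\label{lem-nonhyp}
For every infinite quotient $\Gamma$ of $\Lambda$, the cluster relation is not $\mu_\Gamma$-hyperfinite.
\end{lemma}

\begin{proof}
Let $O'_s$ be the event that $(e,s)$ is open and lies on no open cycle of the Cayley graph of $\Gamma$. The Bernoulli action of $\Gamma$ is essentially free, so the maps $\omega\mapsto s^{-1}\omega$ on the sets $O_s'$ form a treeing of a subrelation. By \eqref{trails}, its cost is
\[
\sum_{s\in S}\mu_\Gamma(O'_s)\ge\frac{|S|}q-\sum_{\ell\ge1}4^{-\ell}=\frac53.
\]
A subrelation of a hyperfinite relation is hyperfinite, and a treeing of a hyperfinite relation has cost at most $1$; see \cite{Gab00}.
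\end{proof}

\paragraph{Dehn fillings}
The \emph{height} of a subgroup $H$ is the largest number of distinct cosets $g_iH$ such that $\bigcap_ig_iHg_i^{-1}$ is infinite. A quasiconvex subgroup of a hyperbolic group has finite height, and has height $0$ if and only if it is finite. About virtually special groups we need only two facts: finitely generated free groups are virtually special, and an infinite virtually special group has a finite index subgroup mapping onto $\Z$. We use the following three results.

\begin{enumerate}
\item[(F1)] (Agol--Groves--Manning.) Let $H$ be an infinite quasiconvex virtually special subgroup of infinite index in a hyperbolic group $\Gamma$. Then $\Gamma$ is hyperbolic relative to finitely many subgroups $P_i$, each with a finite index subgroup conjugate into $H$, such that the following holds. For every finite set $B\subset\Gamma\setminus\{e\}$, there are finite index normal subgroups $N_i$ of $P_i$, disjoint from $B$, such that $\Gamma/\langle\!\langle\bigcup_iN_i\rangle\!\rangle$ is hyperbolic and the image of $H$ in it is quasiconvex, virtually special and of smaller height. This is the inductive step in the proof of \cite[Theorem A.1]{Ago13}. It combines \cite[Theorem A.16]{Ago13} with Wise's malnormal special quotient theorem \cite{Wis21}.

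\item[(F2)] (Osin.) Let $\Gamma$ be an infinite group, hyperbolic relative to finitely many proper subgroups $P_i$. Then some infinite virtually cyclic subgroup can be added to this peripheral structure \cite[Corollaries 1.7 and 4.5]{Osi06}. Moreover, there is a finite set $B\subset\Gamma\setminus\{e\}$ such that, for all normal subgroups $N_i$ of $P_i$ disjoint from $B$, each $P_i/N_i$ embeds in $\Gamma/\langle\!\langle\bigcup_iN_i\rangle\!\rangle$ \cite[Theorem 1.1]{Osi07}.

\item[(F3)] (Gitik \cite[Theorem 1]{Git99}.) Let $H$ and $K$ be quasiconvex subgroups of a hyperbolic group with $H\cap K=\{e\}$. If $H'\subset H$ and $K'\subset K$ are finite index subgroups whose non-trivial elements are all sufficiently long, then $\langle H',K'\rangle$ is quasiconvex and isomorphic to $H'*K'$.
\end{enumerate}

The next lemma is a variant of \cite[Theorem A.1]{Ago13} in which the quotient is kept infinite. A similar induction, for virtually special ambient groups, appears in the proof of \cite[Lemma 8.4]{Liu20}.

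\begin{lemma}\label{lem-kill}
Let $\Gamma$ be an infinite hyperbolic group with property {\rm(T)}, and let $H_1,\dots,H_m$ be free quasiconvex subgroups. Then $\Gamma$ has an infinite hyperbolic quotient in which every $H_i$ has finite image.
\end{lemma}

\begin{proof}
Note first that a virtually special subgroup of an infinite Kazhdan group has infinite index.

We reduce to $m=1$. The limit sets of $H_1$ and $H_2$ are proper closed subsets of $\partial\Gamma$. Pairs of fixed points of infinite order elements are dense in $\partial\Gamma\times\partial\Gamma$. So there is $g\in\Gamma$ whose attracting point is outside the limit set of $H_1$ and whose repelling point is outside that of $H_2$. After conjugating $H_2$ by a high power of $g$, the two limit sets are disjoint. Then $H_1\cap H_2$ is finite, hence trivial. Free groups are residually finite, so (F3) provides a free quasiconvex subgroup containing finite index subgroups of $H_1$ and $H_2$. We may replace $H_1$ and $H_2$ by this subgroup, and repeat.

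We now treat one virtually special quasiconvex subgroup $H$, by induction on its height. If $H$ is finite, there is nothing to do. Otherwise, let $P_i$ be as in (F1). These subgroups have infinite index, because $H$ does. Add an infinite peripheral subgroup $P_0$ by (F2), and let $B$ be the finite set which (F2) attaches to the enlarged structure. Apply (F1) with this set $B$. Taking $N_0=\{e\}$ in (F2), we see that $P_0$ embeds in the resulting quotient. This quotient is therefore an infinite hyperbolic Kazhdan group, and the induction hypothesis applies to the image of $H$.
\end{proof}

\subsection{Overview of the method}

Step 1 shows that $\Md(G)=\Mc(G)$ as soon as there is an equivariant unital completely positive map $\ell^\infty(G)\to\VN(G)$. In Steps 2 and 3 we construct an infinite quotient $Q$ of $\Lambda$ on which each percolation cluster can choose a mean on $Q$ in an equivariant way. To this end, we approximate the clusters by finite labelled graphs, and we use Lemma \ref{lem-kill} to make the images of their fundamental groups finite. Finally, we encode the percolation in the Haar measure of an abelian group $V$ on which an extension $\tilde Q$ of $Q$ acts by automorphisms. For $G=\hat V\rtimes\tilde Q$, the means give the map required in Step 1, while Lemma \ref{lem-nonhyp} rules out injectivity.

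\subsection{Step 1: a criterion for decomposability}

\begin{prop}\label{prop-criterion}
Let $G$ be a locally compact group. Suppose that there is a unital completely positive map $\Theta\co\ell^\infty(G)\to\VN(G)$ such that $\Theta(sf)=\alpha_s(\Theta(f))$ for all $s\in G$ and $f\in\ell^\infty(G)$. Then $\Md(G)=\Mc(G)$ isometrically.
\end{prop}

\begin{proof}
Suppose that $\norm{M_\varphi}_\cb\le1$ and take $\zeta_1,\zeta_2$ as in \eqref{HS}. For $s\in G$ and $i,j\in\{1,2\}$, define $\psi_{ij}(s)\in\ell^\infty(G)$ and $v_{ij}(s)\in\VN(G)$ by
\[
\psi_{ij}(s)(t)\df\langle\zeta_j(t^{-1}s),\zeta_i(t^{-1})\rangle,\qquad v_{ij}(s)\df\Theta(\psi_{ij}(s))\lambda_s.
\]
Then $v_{12}(s)=\varphi(s)\lambda_s$ and $0\le v_{ii}(e)\le1$. By equivariance,
\[
v_{ij}(a^{-1}b)=\lambda_a^*\,\Theta\Big(t\mapsto\big\langle\zeta_j(t^{-1}b),\zeta_i(t^{-1}a)\big\rangle\Big)\,\lambda_b.
\]
So $v=[v_{ij}]\co G_d\to\M_2(\VN(G))$ is positive definite. It extends to a completely positive map on $\C^*(G_d)$, and then to a normal completely positive map $\tilde v$ on $\C^*(G_d)^{**}$.

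Similarly, $s\mapsto\lambda_s$ extends to a normal surjective $*$-homomorphism $\tilde\lambda\co\C^*(G_d)^{**}\to\VN(G)$. By weak* continuity, $\tilde v_{12}=M_\varphi\circ\tilde\lambda$. The kernel of $\tilde\lambda$ is a direct summand, so $\tilde\lambda$ has a right inverse $\sigma$ which is a $*$-homomorphism. The completely positive map $\tilde v\circ\sigma$ has corner $M_\varphi$ and contractive diagonal entries. Hence $\norm{M_\varphi}_\dec\le1$.
\end{proof}

\subsection{Step 2: finite models of the clusters}

\begin{prop}\label{prop-model}
Let $\Gamma$ be an infinite hyperbolic quotient of $\Lambda$, let $\mathcal{C}$ be a finite family of clopen subsets of $\mathcal{X}$, and let $\epsi>0$. There exist an infinite hyperbolic quotient $\Gamma'$ of $\Gamma$ and a probability measure $\nu$ on $\mathcal{X}\times\Gamma'$ such that, for every $C\in\mathcal{C}$:
\begin{enumerate}
\item[{\rm(a)}] $|\nu(C\times\Gamma')-\mu_\Gamma(C)|\le\epsi$;
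\item[{\rm(b)}] if $s\in S$ and $C\subset O_s$, then $|\nu(C\times D)-\nu(s^{-1}C\times s^{-1}D)|\le\epsi$ for all $D\subset\Gamma'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y\df[0,1]^{\Gamma\times S}$, with the product $\PP$ of Lebesgue measures. We call the coordinates \emph{weights}, and we declare an edge open if its weight is less than $1/q$. This defines an equivariant map $Y\to\mathcal{X}$ sending $\PP$ to $\mu_\Gamma$. We identify subsets of $\mathcal{X}$ with their preimages in $Y$.

\medskip\noindent\emph{A forest of quasi-geodesics.}
Fix $c>0$ with $(2|S|+1)^c\le2$. Call a trail of length $\ell$ \emph{slow} if its endpoints are at distance at most $c\ell$. A ball of radius $c\ell$ has at most $2^\ell$ points. So by \eqref{trails}, the expected number of open slow trails of length $\ell$ starting at $e$ is at most $2^{-\ell}$. A trail through a given edge is determined by its label and by the position of that edge in it. Hence the expected number of open slow trails of length $\ell$ through a given edge is at most $\ell2^{-\ell}$.

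Choose $L\ge2$ with $\sum_{\ell\ge L}\ell2^{-\ell}\le\epsi/2$. Let $\mathcal{G}$ be the random graph formed by the open edges which lie on no open slow trail of length at least $L$. Then
\begin{equation}\label{lost}
\PP\big((e,s)\text{ is open and not in }\mathcal{G}\big)\le\epsi/2,\qquad s\in S.
\end{equation}
The endpoints of a trail of length $\ell$ in $\mathcal{G}$ are at distance at least $c(\ell-L)$, and the cycles of $\mathcal{G}$ have length less than $L$. Any two edges in a block ($2$-connected component) of $\mathcal{G}$ lie on a common cycle, so the blocks are finite. In each block, keep only the spanning tree of minimal weight, which is almost surely unique. We obtain a forest $\mathcal{F}$, depending equivariantly on the weights. The endpoints of any edge of $\mathcal{G}$ are joined in $\mathcal{F}$ by a path of length less than $L$.

For a reduced word $w\in\FF$, let $Y_w$ be the event that the path from $e$ labelled $w$ lies in $\mathcal{F}$. Then $Y_{w^{-1}}=w^{-1}Y_w$, and $Y_{uw}=Y_u\cap uY_w$ whenever the concatenation $uw$ is reduced. A path without backtracking in a forest is a trail, so
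\begin{equation}\label{qg}
\PP(Y_w)>0\quad\Longrightarrow\quad|w|_\Gamma\ge c(|w|-L).
\end{equation}

In a hyperbolic group, local quasi-geodesics are quasi-geodesics \cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP90}. So there are constants $R\ge L$ and $c',L'>0$ with the following property. If every subword $u$ of length at most $R$ of a reduced word $w$ satisfies $|u|_\Gamma\ge c(|u|-L)$, then $|w|_\Gamma\ge c'|w|-L'$.

\medskip\noindent\emph{A finite labelled graph.}
We use the rounding procedure familiar from the approximation of invariant measures on free groups by periodic ones \cite{Bow03}. Let $\mathcal{P}$ be the finite partition of $Y$ generated by the sets $uY_w$ and $uC$, where $|u|,|w|\le R$ and $C\in\mathcal{C}$. We discard its null atoms. Let $N$ be a large integer. Below, $O(1)$ denotes a quantity bounded independently of $N$.

Let $Z$ be a disjoint union of sets $Z_P$, $P\in\mathcal{P}$, with $|Z_P|=\lceil N\PP(P)\rceil$. For a $\mathcal{P}$-measurable set $B$, put $[B]\df\bigcup_{P\subset B}Z_P$, so that $|[B]|=N\PP(B)+O(1)$. For $s\in S$ and $P,P'\in\mathcal{P}$, draw
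\[
\lfloor N\,\PP(Y_s\cap P\cap sP')\rfloor
\]
edges labelled $s$ from $Z_P$ to $Z_{P'}$. The sum of these numbers over $P'$ is at most $|Z_P|$, and their sum over $P$ is at most $|Z_{P'}|$. So we can arrange that no two edges labelled $s$ have the same origin or the same end. For $z\in Z$ and a reduced word $w$, there is then at most one path from $z$ labelled $w$. We denote its end by $z\cdot w$. The partial maps $z\mapsto z\cdot w$ are injective.

We claim that, for every reduced word $w$ with $|w|\le R$:
\begin{enumerate}
\item[(i)] if $z\cdot w$ is defined, then $z\in[Y_w]$;
\item[(ii)] $z\cdot w$ is defined for all but $O(1)$ points $z\in[Y_w]$;
\item[(iii)] if $z\cdot w$ is defined and $C\in\mathcal{C}$, then $z\in[C]$ if and only if $z\cdot w\in[w^{-1}C]$.
\end{enumerate}
For a letter $t\in S\cup S^{-1}$, (i) and (ii) hold by construction. Moreover, if $z\in Z_P$ and $z\cdot t\in Z_{P'}$, then $\PP(P\cap tP')>0$. Hence, whenever $B$ and $t^{-1}B$ are both $\mathcal{P}$-measurable and $z\cdot t$ is defined,
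\[
z\in[B]\iff z\cdot t\in[t^{-1}B].
\]
For $w=tw'$, we apply this to $B=tY_{w'}$ and use $Y_w=Y_t\cap tY_{w'}$. This gives (i) and (ii) by induction on $|w|$. Applying it to the sets $u^{-1}C$, where $u$ runs over the proper prefixes of $w$, gives (iii).

\medskip\noindent\emph{The quotient and the measure.}
By (i), \eqref{qg} and the choice of $R$, every reduced word $w$ which labels a path in $Z$ satisfies $|w|_\Gamma\ge c'|w|-L'$. Choose a base point $z_i$ in each component of $Z$. The finitely generated subgroup $\{w\in\FF:z_i\cdot w=z_i\}$ then embeds quasi-isometrically in $\Gamma$. The kernel of this map is finite, hence trivial. So the image $H_i$ is free and quasiconvex. By Lemma \ref{lem-kill}, $\Gamma$ has an infinite hyperbolic quotient $\Gamma'$ in which all the $H_i$ have finite image.

For $z$ in the component of $z_i$, let $D_z\subset\Gamma'$ be the set of all $w^{-1}$, where $w$ labels a path from $z_i$ to $z$. It is a coset of the image of $H_i$, hence finite, and $D_{z\cdot w}=w^{-1}D_z$. Let $m_z$ be the uniform probability measure on $D_z$. Then
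\begin{equation}\label{mz}
m_{z\cdot w}(w^{-1}D)=m_z(D),\qquad D\subset\Gamma'.
\end{equation}
For $z\in Z_P$, let $\omega_z\in\mathcal{X}$ be the image of some point of $P$, and put
\[
\nu\df\frac1{|Z|}\sum_{z\in Z}\delta_{\omega_z}\ot m_z.
\]
Since $\nu(C\times\Gamma')=|[C]|/|Z|$, property (a) holds for large $N$.

Let $C\in\mathcal{C}$ with $C\subset O_s$. Let $\mathcal{W}$ be the set of reduced words of length less than $L$ which are equal to $s$ in $\Gamma$. As $\mathcal{F}$ is a forest, the sets $Y_w$, $w\in\mathcal{W}$, are pairwise disjoint, and so are the sets $Y_{w^{-1}}$. By \eqref{lost}, the sets $Y_w$ cover $C$ up to measure $\epsi/2$. For $w\in\mathcal{W}$, send $z\in[C\cap Y_w]$ to $z\cdot w$ whenever this point is defined. By (iii), and by (i) applied to $w^{-1}$, this point lies in $[s^{-1}C\cap Y_{w^{-1}}]$.

We have thus defined a bijection from a subset of $[C]$ onto a subset of $[s^{-1}C]$. By (ii), and since $\PP(s^{-1}C)=\PP(C)$, it misses at most $N\epsi/2+O(1)$ points on each side. By \eqref{mz}, the matched terms cancel in
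\[
\nu(C\times D)-\nu(s^{-1}C\times s^{-1}D)=\frac1{|Z|}\Big(\sum_{z\in[C]}m_z(D)-\sum_{z\in[s^{-1}C]}m_z(s^{-1}D)\Big).
\]
So this difference is at most $\epsi/2+O(1)/N$ in absolute value, uniformly in $D$. This proves (b) for large $N$.
\end{proof}

\subsection{Step 3: means attached to the clusters}

\begin{prop}\label{prop-Q}
There exist an infinite quotient $Q$ of $\Lambda$ and unital positive maps $\theta_x\co\ell^\infty(Q)\to\LL^\infty(\{0,1\}^{Q\times S},\mu_Q)$, $x\in Q$, such that for every $f\in\ell^\infty(Q)$ and almost every $\omega$:
\begin{enumerate}
\item $\theta_{gx}(gf)(g\omega)=\theta_x(f)(\omega)$ for all $g,x\in Q$;
\item the function $x\mapsto\theta_x(f)(\omega)$ is constant on each cluster of $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate the clopen subsets of $\mathcal{X}$ and put $\Gamma_0\df\Lambda$. For $n\ge1$, apply Proposition \ref{prop-model} to $\Gamma_{n-1}$, the first $n$ clopen sets and $\epsi=1/n$. This gives a group $\Gamma_n$ and a measure $\nu_n$. Let $Q$ be the direct limit of the surjections $\Gamma_0\to\Gamma_1\to\cdots$.

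If $Q$ were finite, it would be finitely presented, hence equal to some $\Gamma_n$. So $Q$ is infinite. Two words are equal in $Q$ if and only if they are equal in $\Gamma_n$ for all large $n$. Hence, for each clopen set $C$, we have $\mu_{\Gamma_n}(C)=\mu_Q(C)$ for all large $n$.

Push $\nu_n$ forward to $\mathcal{X}\times Q$, which preserves (a) and (b). Let $\nu$ be a weak* cluster point of these measures on $\mathcal{X}\times\beta Q$. By (a), the first marginal of $\nu$ is $\mu_Q$. Conditional expectation onto the first coordinate gives a unital positive map $\theta\co\ell^\infty(Q)=\C(\beta Q)\to\LL^\infty(\mu_Q)$. By (b) and the invariance of $\mu_Q$, for all clopen sets $C\subset O_s$ and all $D\subset Q$,
\[
\int_C\theta(1_D)\dd\mu_Q=\int_{s^{-1}C}\theta(1_{s^{-1}D})\dd\mu_Q=\int_C\theta(s^{-1}1_D)(s^{-1}\omega)\dd\mu_Q(\omega).
\]
It follows that, for every $f\in\ell^\infty(Q)$, we have $\theta(f)(\omega)=\theta(s^{-1}f)(s^{-1}\omega)$ for almost every $\omega\in O_s$.

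Put $\theta_x(f)(\omega)\df\theta(x^{-1}f)(x^{-1}\omega)$. The first property is clear. If $(x,s)$ is open in $\omega$, then $x^{-1}\omega\in O_s$, so that almost surely $\theta_{xs}(f)(\omega)=\theta_x(f)(\omega)$. This is the second property.
\end{proof}

\subsection{Combining Steps 1--3: construction of the group}

Let $Q$ be as in Proposition \ref{prop-Q} and let $E\df Q\times S$. We identify finite subsets of $E$ and of $Q$ with elements of $(\Z/2)^{(E)}$ and $(\Z/2)^{(Q)}$. Let $\partial$ be the linear map given by $\partial\{(x,s)\}=\delta_x+\delta_{xs}$. Put
\[
\tilde Q\df\big\{(a,g)\in(\Z/2)^{(E)}\rtimes Q:\partial a=\delta_e+\delta_g\big\}.
\]
This is a countable group. It maps onto $Q$, since the Cayley graph is connected, and the kernel is abelian. It is the image of the Magnus embedding modulo $2$; compare the homology covers of \cite{AGS12}.

Consider the locally compact abelian group
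\[
V\df(\Z/q)^E\times(\Z/q)^{(E)},
\]
whose first factor is compact and whose second factor is discrete. We write its elements as $v=(v^0,v^1)$. The group $Q$ acts on $V$ by permuting $E$. A finite set $a\subset E$ acts by exchanging $v^0(\eta)$ and $v^1(\eta)$ for each edge $\eta\in a$. This defines an action of $(\Z/2)^{(E)}\rtimes Q$ by continuous automorphisms. It preserves the Haar measure, because $Q$ preserves a compact open subgroup and the exchanges are involutions. Therefore
\[
G\df\hat V\rtimes\tilde Q
\]
is a second-countable unimodular totally disconnected locally compact group. The Fourier transform identifies $\VN(G)$ with the crossed product $\LL^\infty(V)\rtimes\tilde Q$.

\begin{proof}[Proof of Theorem \ref{thm-B}]
For $v\in V$, let $\omega(v)\in\{0,1\}^E$ be the configuration in which $\eta$ is open if and only if $v^0(\eta)=v^1(\eta)$. For each fixed value of $v^1$, the law of $\omega(v)$ is $\mu_Q$. For $\gamma=(a,g)\in\tilde Q$, we have $\omega(\gamma v)=g\omega(v)$.

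\medskip\noindent\emph{Completely bounded multipliers are decomposable.}
Order $\Z/q$ by $0<1<\dots<q-1$, and put
\[
b(v)\df\{\eta\in E:v^1(\eta)>v^0(\eta)\},\qquad X(v)\df\delta_e+\partial b(v).
\]
The set $b(v)$ is finite, and $X(v)$ is a finite subset of $Q$ of odd cardinality. Call a cluster of $\omega(v)$ \emph{odd} if it contains an odd number of points of $X(v)$. The number of odd clusters is finite and non-zero.

Let $\gamma=(a,g)\in\tilde Q$, and let $a'$ be the set of edges of $a$ which are open in $g\omega(v)$. Then $b(\gamma v)=gb(v)+a+a'$. Since $\partial a=\delta_e+\delta_g$, we obtain
\[
X(\gamma v)=gX(v)+\partial a'.
\]
Both ends of an edge of $a'$ lie in the same cluster of $g\omega(v)$. So $g$ maps the odd clusters of $v$ onto the odd clusters of $\gamma v$.

Fix an enumeration of $Q$, and let $I(v)$ consist of the first point of each odd cluster. Define a unital positive map $\Theta_0\co\ell^\infty(Q)\to\LL^\infty(V)\subset\VN(G)$ by
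\[
\Theta_0(f)(v)\df\frac1{|I(v)|}\sum_{x\in I(v)}\theta_x(f)(\omega(v)).
\]
By the two properties in Proposition \ref{prop-Q}, we have $\Theta_0(gf)(\gamma v)=\Theta_0(f)(v)$ almost everywhere. The subgroup $\hat V$ acts trivially on $\ell^\infty(Q)$ and on $\LL^\infty(V)$. Hence $\Theta_0$ is $G$-equivariant.

The kernel $K$ of $G\to Q$ is metabelian, so $\ell^\infty(K)$ has a left invariant mean $m_K$. The formula $\Theta_1(f)(xK)\df m_K(k\mapsto f(xk))$ defines a $G$-equivariant unital positive map $\Theta_1\co\ell^\infty(G)\to\ell^\infty(Q)$. The composition $\Theta_0\circ\Theta_1$ has commutative domain, so it is completely positive. By Proposition \ref{prop-criterion}, $\Md(G)=\Mc(G)$ isometrically.

\medskip\noindent\emph{The algebra $\VN(G)$ is not injective.}
Suppose that $\LL^\infty(V)\rtimes\tilde Q$ is injective. Since $\tilde Q$ is discrete, its action on $V$ is then amenable \cite{AD79}. Its orbit equivalence relation is thus amenable, and hyperfinite by \cite{CFW81}.

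Consider the compact open subgroup $V_0\df\{v:v^1=0\}=(\Z/q)^E$, on which $Q$ acts as a Bernoulli shift. For $s\in S$, put $\tilde s\df(\{(e,s)\},s)\in\tilde Q$. If $v\in V_0$ and $(e,s)$ is open in $\omega(v)$, then the exchange at $(e,s)$ fixes $v$, so $\tilde s^{-1}v=s^{-1}v\in V_0$. The action of $Q$ on $V_0$ is essentially free. Hence the maps $v\mapsto s^{-1}v$, restricted to the sets $\{v\in V_0:\omega(v)\in O_s'\}$ of the proof of Lemma \ref{lem-nonhyp}, form a treeing of cost at least $\frac53$ inside the restriction of the orbit relation to $V_0$. As in that lemma, this contradicts hyperfiniteness.
\end{proof}

\section{Final remarks}\label{sec-5}

\subsection{Characterizations of amenability}

The first part of the next statement removes the assumptions of second countability and unimodularity from \cite[Theorem 1.7]{ArK22}. The second part is not new: it is the unpublished result mentioned in the introduction. We record it because Section \ref{sec-3} provides a proof, and we need it below.

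\begin{cor}\label{cor-amenable}
Let $G$ be a locally compact group.
\begin{enumerate}
\item $G$ is amenable if and only if $\VN(G)$ is injective and $G$ has property $(\kappa_\infty)$.
\item If $\B(G)=\Mc(G)$, then $G$ is amenable.
\end{enumerate}
\end{cor}

\begin{proof}
The first part follows from Theorem \ref{thm-A} and \cite[Corollary 3.2]{LaP91}. For discrete groups, the second part is \cite{Boz85}. If $G$ is not discrete, take $\mathcal{N}=\BL$. This algebra is injective, so $\norm{M_\varphi}_{\dec,\VN(G)\to\mathcal{N}}=\norm{M_\varphi}_\cb$. By the open mapping theorem, Proposition \ref{prop-converse} applies. The resulting state restricts to a left invariant mean on $\LL^\infty(G)$.
\end{proof}

\subsection{Groups for which multipliers detect injectivity}

The space $\Mc(G)$ is the dual of the closure $\mathrm{Q}(G)$ of $\LL^1(G)$ in $\Mc(G)^*$. The group $G$ has the approximation property \cite{HaK94} if the constant function $1$ lies in the closure of $\A(G)$ for the corresponding weak* topology.

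\begin{proof}[Proof of Theorem \ref{thm-C}]
Injectivity implies the equality by \cite{Haa85}. Conversely, suppose that $\Md(G)=\Mc(G)$. If $G$ is inner amenable, then $\B(G)=\Mc(G)$ by Theorem \ref{thm-A}. So $G$ is amenable by Corollary \ref{cor-amenable}, and $\VN(G)$ is injective.

Suppose now that $G$ has the approximation property, and put $\mathcal{M}\df\VN(G)$. By the open mapping theorem, there is a constant $C$ with $\norm{M_\varphi}_\dec\le C\norm{M_\varphi}_\cb$ for all $\varphi\in\Mc(G)$. Fix unit vectors $\xi,\eta\in\LL^2(G)$. For $z=\sum_kx_k\ot y_k$ in the algebraic tensor product $\C^*_\lambda(G)\ot\mathcal{M}'$, put
\[
L_z(\varphi)\df\sum_k\langle M_\varphi(x_k)y_k\xi,\eta\rangle,\qquad\varphi\in\Mc(G).
\]
For any decomposable map $T$, the map $T\ot\Id$ has norm at most $\norm{T}_\dec$ on maximal tensor products \cite[Chapter 6]{Pis20}. Hence $|L_z(\varphi)|\le C\norm{M_\varphi}_\cb\norm{z}_{\max}$, and $z\mapsto L_z$ extends to a bounded map from $\C^*_\lambda(G)\ot_{\max}\mathcal{M}'$ into $\Mc(G)^*$. For $z=\lambda(f)\ot y$, the functional $L_z$ is given by the integrable function $s\mapsto f(s)\langle\lambda_sy\xi,\eta\rangle$. So $L_z\in\mathrm{Q}(G)$ for every $z$.

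If $\varphi\in\A(G)$, write $\varphi(s)=\omega(\lambda_s)$ with $\omega$ a normal functional on $\BL$. Since $W$ commutes with $1\ot\mathcal{M}'$, \eqref{W} gives
\[
M_\varphi(x)y=(\omega\ot\Id)\big(W(x\ot y)W^*\big),\qquad x\in\mathcal{M},\ y\in\mathcal{M}'.
\]
Thus $z\mapsto L_z(\varphi)$ is continuous for the minimal norm.

Let $z$ be in the kernel of the quotient map onto $\C^*_\lambda(G)\ot_{\min}\mathcal{M}'$. Then $L_z$ vanishes on $\A(G)$, and so $L_z(1)=0$ by the approximation property. As $\xi$ and $\eta$ are arbitrary, the product map $x\ot y\mapsto xy$ is continuous on $\C^*_\lambda(G)\ot_{\min}\mathcal{M}'$. By \cite[Proposition 3.6.5]{BrO08}, the identity of $\mathcal{M}'$ then extends to a contractive completely positive map $\BL\to\C^*_\lambda(G)'=\mathcal{M}'$. So $\mathcal{M}'$ is injective, and therefore so is $\mathcal{M}$.
\end{proof}

In particular, the group of Theorem \ref{thm-B} is not inner amenable and does not have the approximation property. We do not know whether the second part of Conjecture \ref{conj} holds for all exact groups.

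{\footnotesize
\begin{thebibliography}{JMPW25}

\bibitem[Ago13]{Ago13} I. Agol. The virtual Haken conjecture. With an appendix by I. Agol, D. Groves and J. Manning. Doc. Math. 18 (2013), 1045--1087.

\bibitem[AD79]{AD79} C. Anantharaman-Delaroche. Action moyennable d'un groupe localement compact sur une alg\`ebre de von Neumann. Math. Scand. 45 (1979).

\bibitem[ArK22]{ArK22} C. Arhancet and C. Kriegler. Decomposable Fourier multipliers and an operator-algebraic characterization of amenability. arXiv:2205.13823.

\bibitem[AGS12]{AGS12} G. Arzhantseva, E. Guentner and J. \v{S}pakula. Coarse non-amenability and coarse embeddings. Geom. Funct. Anal. 22 (2012).

\bibitem[Bow03]{Bow03} L. Bowen. Periodicity and circle packings of the hyperbolic plane. Geom. Dedicata 102 (2003).

\bibitem[Boz85]{Boz85} M. Bo\.zejko. Positive definite bounded matrices and a characterization of amenable groups. Proc. Amer. Math. Soc. 95 (1985), 357--360.

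\bibitem[BoF84]{BoF84} M. Bo\.zejko and G. Fendler. Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group. Boll. Un. Mat. Ital. A (6) 3 (1984), 297--302.

\bibitem[BrO08]{BrO08} N. Brown and N. Ozawa. $\C^*$-algebras and finite-dimensional approximations. Amer. Math. Soc., 2008.

\bibitem[BEW19]{BEW19} A. Buss, S. Echterhoff and R. Willett. Injectivity, crossed products, and amenable group actions. arXiv:1904.06771.

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman and B. Weiss. An amenable equivalence relation is generated by a single transformation. Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[CDP90]{CDP90} M. Coornaert, T. Delzant and A. Papadopoulos. G\'eom\'etrie et th\'eorie des groupes. Lecture Notes in Math. 1441, Springer, 1990.

\bibitem[CrT17]{CrT17} J. Crann and Z. Tanko. On the operator homology of the Fourier algebra and its $cb$-multiplier completion. J. Funct. Anal. 273 (2017).

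\bibitem[Eym64]{Eym64} P. Eymard. L'alg\`ebre de Fourier d'un groupe localement compact. Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem[Gab00]{Gab00} D. Gaboriau. Co\^ut des relations d'\'equivalence et des groupes. Invent. Math. 139 (2000).

\bibitem[Git99]{Git99} R. Gitik. Ping-pong on negatively curved groups. J. Algebra 217 (1999).

\bibitem[Gro03]{Gro03} M. Gromov. Random walk in random groups. Geom. Funct. Anal. 13 (2003).

\bibitem[Haa75]{Haa75} U. Haagerup. The standard form of von Neumann algebras. Math. Scand. 37 (1975).

\bibitem[Haa85]{Haa85} U. Haagerup. Injectivity and decomposition of completely bounded maps. In Lecture Notes in Math. 1132, Springer, 1985.

\bibitem[HaK94]{HaK94} U. Haagerup and J. Kraus. Approximation properties for group $\C^*$-algebras and group von Neumann algebras. Trans. Amer. Math. Soc. 344 (1994).

\bibitem[JMPW25]{JMPW25} H. Jard\'on-S\'anchez, S. Mellick, A. Poulin and K. Wr\'obel. Exactness and the topology of the space of invariant random equivalence relations. arXiv:2502.11622.

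\bibitem[Jol92]{Jol92} P. Jolissaint. A characterization of completely bounded multipliers of Fourier algebras. Colloq. Math. 63 (1992), 311--313.

\bibitem[LaP91]{LaP91} A. T.-M. Lau and A. Paterson. Inner amenable locally compact groups. Trans. Amer. Math. Soc. 325 (1991).

\bibitem[Liu20]{Liu20} Y. Liu. Virtual homological spectral radii for automorphisms of surfaces. J. Amer. Math. Soc. 33 (2020); arXiv:1710.05039.

\bibitem[Los84]{Los84} V. Losert. Properties of the Fourier algebra that are equivalent to amenability. Proc. Amer. Math. Soc. 92 (1984), 347--354.

\bibitem[Osi06]{Osi06} D. Osin. Elementary subgroups of relatively hyperbolic groups and bounded generation. Internat. J. Algebra Comput. 16 (2006).

\bibitem[Osi07]{Osi07} D. Osin. Peripheral fillings of relatively hyperbolic groups. Invent. Math. 167 (2007).

\bibitem[PaS00]{PaS00} I. Pak and T. Smirnova-Nagnibeda. On non-uniqueness of percolation on nonamenable Cayley graphs. C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000).

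\bibitem[Pis20]{Pis20} G. Pisier. Tensor products of $\C^*$-algebras and operator spaces. Cambridge Univ. Press, 2020.

\bibitem[Tak02]{Tak02} M. Takesaki. Theory of operator algebras I. Springer, 2002.

\bibitem[Wis21]{Wis21} D. Wise. The structure of groups with a quasiconvex hierarchy. Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}
}
\end{document}
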